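\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Sampling a Robin cavity in a heat conductor: an exact method,\\ and a counterexample to the classical one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermal imaging seeks a hidden cavity from heat fluxes and temperatures on the surface of a body. The known justification of the linear sampling method for this problem uses approximate solutions that are selected with knowledge of the cavity. We give a sampling method that uses only the data. Its indicator comes from one regularized linear equation, built from the Neumann-to-Dirichlet map on any open part of the boundary and any finite time interval. For a Lipschitz cavity with a bounded Robin coefficient of arbitrary sign, the indicator characterizes the cavity and gives the exact distance to its boundary at every interior point. It also recovers the Robin coefficient almost everywhere. We then show that the classical method, with Tikhonov regularization, can fail. For a smooth cavity in a ball, with exact and complete data, the regularized densities at some interior points exceed those at some exterior points by a power of the discrepancy. Kirsch's range test fails as well, for every choice of the exponent.
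\end{abstract}

\section{Introduction}

In active thermography one heats the surface of a body and records the surface temperature, in order to locate defects inside. The defect considered here is a cavity that exchanges heat with the body through its wall. Both the wall and the exchange coefficient are unknown.

The setting is the following. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^2$. Let $D\Subset\Omega$ be a nonempty Lipschitz open set such that $E:=\Omega\setminus\overline D$ is connected, and let $\lambda\in L^\infty(\partial D)$ be real. Fix $T>0$ and a nonempty relatively open set $\Sigma\subset\partial\Omega$, and write $X_T=X\times(0,T)$. A flux $g\in L^2(\Sigma_T)$, extended by zero, produces the temperature $U=U^g$ with
\begin{equation}\label{eq:heat}
\left\{\begin{array}{ll}
(\partial_t-\Delta)U=0&\text{in }E_T,\\
\partial_\nu U-\lambda U=0&\text{on }(\partial D)_T,\\
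\partial_\nu U=g&\text{on }(\partial\Omega)_T,\\
U=0&\text{at }t=0.
\end{array}\right.
\end{equation}
Here $\nu$ is the outer normal of $D$ or of $\Omega$. Let $u^g$ be the temperature in the absence of a cavity. The difference of the two local Neumann-to-Dirichlet maps is
\[
F=\Lambda_D-\Lambda_\emptyset:\ L^2(\Sigma_T)\to L^2(\Sigma_T),\qquad Fg=(U^g-u^g)|_{\Sigma_T}.
\]
The inverse problem is to find $D$ and $\lambda$ from $F$.

Uniqueness and stability are treated in \cite{Isa,BDSV}. Among the direct reconstruction methods for the heat equation are the probe method \cite{DKN} and the domain sampling methods \cite{SNW,SNW2}. The enclosure method \cite{IK1,IK2} extracts quantities such as the support function of $D$ and its distance from points outside $\Omega$. The linear sampling method of Colton and Kirsch \cite{CK} was brought to the heat equation in \cite{HNW}, and to \eqref{eq:heat} by Nakamura and Wang \cite{NW}. It concerns the gap equation
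\begin{equation}\label{eq:gap}
Fg=\Gamma^0_{(y,s)}\quad\text{on }\Sigma_T,
\end{equation}
where $\Gamma^0_{(y,s)}$ is the Neumann heat kernel of $\Omega$ with pole $(y,s)\in\Omega_T$.

Nakamura and Wang assume that $n=2,3$, $\Sigma=\partial\Omega$, $\partial D\in C^2$ and $0\le\lambda\in C^1$. They prove that \eqref{eq:gap} has approximate solutions that blow up as $y$ reaches $\partial D$, and they compute the leading term of the blow-up \cite[Theorems 3.4, 3.6 and 4.4]{NW}. These solutions are chosen by approximating functions on the unknown surface $\partial D$, so the theorems do not give a test that can be evaluated from $F$. A pointwise formula for $\lambda$ is left open in \cite[Section 5]{NW}. The sequel \cite{NW2} proves convergence for noisy data under the assumption that \eqref{eq:gap} is solvable. A factorization method is known for a parabolic-elliptic model \cite{FGS}. For the heat equation with $\lambda=0$, Guo, Nakamura and Wang \cite{GNW} state a range test for the product of $F$ with an auxiliary operator, which is defined through forward and backward problems in $\Omega\setminus\overline D$.

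In acoustic scattering, the corresponding difficulty was resolved by Kirsch's range test \cite{Kir} and by Arens' theorem that Tikhonov regularization selects a suitable approximate solution \cite{Are}. One would like the same for \eqref{eq:gap}. We show that the range test and the Tikhonov norm indicator both fail, and we give a method that works. Our indicator $I_k(y)$, defined in \eqref{eq:ind}, is obtained by averaging the gap equation in time against $e^{-k^2t}$. Under the hypotheses of the second paragraph we prove the following.

\begin{itemize}
\item[(i)] \emph{Shape and distance} (Theorem \ref{th:main}). For every $y\in\Omega$,
\[
\lim_{k\to\infty}\frac{\log I_k(y)}{2k}=
\begin{cases}-\dist(y,\partial D),&y\in\overline D,\\ +\infty,&y\notin\overline D.\end{cases}
\]
\item[(ii)] \emph{Robin coefficient} (Theorem \ref{th:robin}). For almost every $z\in\partial D$, an explicit limit formula gives $\lambda(z)$ from $I_k(z-\nu(z)/k)$. Where $\partial D$ is $C^2$, we obtain a two-term expansion whose second term is a combination of $\lambda(z)$ and the mean curvature.
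\item[(iii)] \emph{Failure of the classical method} (Theorem \ref{th:counter}). There is a smooth cavity in the unit ball for which the norm of the Tikhonov--Morozov solution of \eqref{eq:gap} is much larger on an open subset of $D$ than on an open subset of $E$. For no $\gamma>0$ does the condition $\Gamma^0_{(y,s)}\in\Ran(FF^*)^{\gamma/2}$ characterize $D$.
\end{itemize}

Several ideas in (i) and (ii) are borrowed. The truncated Laplace transform with a large parameter comes from the enclosure method \cite{IK1}. At fixed $k$, our factorization is of the standard elliptic type \cite{Geb}. Evaluating the regularized field at the sampling point is due to Arens and Lechleiter \cite{AL}; see \cite{AH,Har} for related indicators. Runge approximation is quantified by duality, as in \cite{RS}. Reading an impedance from a lower order term of an indicator has a precedent in scattering theory \cite{LNS}. The main point here is a comparison of scales. Stopping the measurement at time $T$ causes an error of about $e^{-k^2T}$, while all the unique continuation that we need costs only $e^{o(k^{3/2})}$.

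Section \ref{sec:fp} treats the forward problem and its time averages. Results (i), (ii) and (iii) are proved in Sections \ref{sec:sm}, \ref{sec:asy} and \ref{sec:ce}, and Section \ref{sec:con} contains some final comments.

\section{The forward problem and its time averages}\label{sec:fp}

For $k\ge1$ and $X=\Omega,D,E$, put $a_X(u,v)=\int_X(\nabla u\cdot\nabla v+k^2uv)$, and let
\[
b_E(u,v)=a_E(u,v)+\int_{\partial D}\lambda uv,\qquad
b_D(u,v)=a_D(u,v)-\int_{\partial D}\lambda uv .
\]
Thus $b_E+b_D=a_\Omega$. We abbreviate $a_X(v,v)$ to $a_X(v)$, and likewise for other forms. On Lipschitz sets we have the trace inequality
\begin{equation}\label{eq:trace}
\|v\|_{L^2(\partial X)}^2\le C\|v\|_{L^2(X)}\|v\|_{H^1(X)}\le Ck^{-1}a_X(v).
\end{equation}
Hence $b_X(v)=(1+O(1/k))a_X(v)$ for $X=D,E$. In particular, \eqref{eq:heat} is well posed in $L^2(0,T;H^1(E))\cap C([0,T];L^2(E))$ by the variational theory \cite[\S26]{Wlo}, and $F$ is bounded. In Sections \ref{sec:fp}--\ref{sec:asy}, $k$ is large and all constants are independent of $k$. Norms and inner products without a subscript are those of $L^2(\Sigma)$.

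For $\varphi\in L^2(\Sigma)$, define $u_\varphi\in H^1(\Omega)$ and $U_\varphi\in H^1(E)$ by
\[
a_\Omega(u_\varphi,v)=(\varphi,v),\qquad b_E(U_\varphi,v)=(\varphi,v)\qquad\text{for all }v,
\]
and put $M\varphi=(U_\varphi-u_\varphi)|_\Sigma$. The regularization parameter will always be
\[
\alpha=\exp(-k^{3/2}).
\]
To allow for noise, let $\widetilde F$ be any linear operator on $L^2(\Sigma_T)$ within distance $\alpha^2$ of $F$ in operator norm. It may depend on $k$, and exact data correspond to $\widetilde F=F$. Regarding $\varphi\in L^2(\Sigma)$ as a flux that is constant in time, set
\begin{equation}\label{eq:Fk}
F_k\varphi=k^2\int_0^Te^{-k^2t}(\widetilde F\varphi)(\cdot,t)\,dt .
\end{equation}

\begin{lemma}\label{lem:avg}
We have $\|F_k-M\|\le Ck\alpha^2$.
\end{lemma}
{\bf Proof.} Let $\widehat U=k^2\int_0^Te^{-k^2t}U^\varphi\,dt$. Integrating the weak form of \eqref{eq:heat} in time gives
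\[
b_E(\widehat U,v)=(1-e^{-k^2T})(\varphi,v)-k^2e^{-k^2T}\int_EU^\varphi(\cdot,T)v .
\]
So $\|\widehat U-U_\varphi\|_{H^1(E)}\le Ck^2e^{-k^2T}\|\varphi\|\le C\alpha^2\|\varphi\|$. The same holds without the cavity. By the Cauchy--Schwarz inequality, the noise contributes at most $Ck\alpha^2\|\varphi\|$ to \eqref{eq:Fk}. \hfill$\Box$

\medskip
If $\Delta v=k^2v$, its \emph{lift} $V(x,x_{n+1})=v(x)e^{ikx_{n+1}}$ is harmonic and $|V|=|v|$. This classical device makes the interior estimates for $v$ uniform in $k$. It does the same for unique continuation.

\begin{lemma}\label{lem:uc}
Let $E'\subset\Omega$ be a connected open set containing all points of $\Omega$ close to $\partial\Omega$, and let $K\subset E'$ be compact. There are $C>0$ and $\kappa\in(0,1)$ such that
\[
\sup_K|v|\le C\|v\|_{L^2(\Sigma)}^{\kappa}\|v\|_{L^2(E')}^{1-\kappa}
\]
whenever $v\in H^1(E')$, $\Delta v=k^2v$, and $\partial_\nu v=0$ on $\partial\Omega$.
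\end{lemma}
{\bf Proof.} We use the interior stability estimate for the Cauchy problem \cite{ARRV}. It says that a harmonic function on a bounded domain, with $L^2$ norm $O(1)$ and with Cauchy data of size $\eta=O(1)$ in $H^{1/2}\times H^{-1/2}$ on a Lipschitz portion of the boundary, is $O(\eta^{\kappa'})$ on a given compact subset, for some $\kappa'\in(0,1)$.

Normalize $\|v\|_{L^2(E')}=1$ and consider the lift $V$ on $E'\times(-2,2)$. By $H^2$ regularity for the Neumann problem, its trace is bounded in $H^1(\Sigma'\times(-1,1))$, where $\Sigma'\subset\Sigma$ is a coordinate patch. By interpolation, the $H^{1/2}$ norm of this trace is at most $C\|v\|_{L^2(\Sigma)}^{1/2}$. The Neumann data vanish, so the lemma holds with $\kappa=\kappa'/2$. \hfill$\Box$

\medskip
Let $G_y=\int_0^\infty e^{-k^2t}\Gamma^0_{(y,0)}(\cdot,t)\,dt$. This is the Neumann Green function of $k^2-\Delta$ in $\Omega$, and it does not depend on the cavity. We have
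\begin{equation}\label{eq:green}
G_y(x)=k^{n-2}\Phi(k|x-y|)+O\big(k^Ce^{-k\dist(y,\partial\Omega)}\big),\qquad
\Phi(r)=(2\pi)^{-n/2}r^{1-n/2}K_{n/2-1}(r).
\end{equation}
The error bound holds in $H^1(\Omega)$ and in $C^1_{\rm loc}(\Omega)$, locally uniformly in $y\in\Omega$. Indeed, $\Phi(r)\sim c_nr^{(1-n)/2}e^{-r}$ as $r\to\infty$, and the error solves the homogeneous equation with Neumann data of the stated size.

\section{The sampling method for the inverse problem}\label{sec:sm}

For a sampling point $y\in\Omega$, define the density $\varphi^y$ and the indicator $I_k(y)$ by
\begin{equation}\label{eq:ind}
(F_k+\alpha)\varphi^y=G_y|_\Sigma,\qquad I_k(y)=(\varphi^y,G_y)=u_{\varphi^y}(y).
\end{equation}
No information on $D$ or $\lambda$ enters this definition. Its analysis uses the following objects.
\begin{itemize}
\item Let $\mathcal X=\{u\in H^1(D):\Delta u=k^2u\}$ and $B=\partial_\nu-\lambda$. For $u\in\mathcal X$, the element $Bu\in H^{-1/2}(\partial D)$ satisfies $\langle Bu,v\rangle=b_D(u,v)$ for all $v\in H^1(D)$.
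\item Define $W:\mathcal X\to H^1(E)$ by $b_E(Wu,v)=\langle Bu,v\rangle$ for all $v\in H^1(E)$. Thus $w=Wu$ solves $\Delta w=k^2w$, with $Bw=-Bu$ on $\partial D$ and $\partial_\nu w=0$ on $\partial\Omega$.
\item For $u,v\in\mathcal X$, let $m(u,v)=b_D(u,v)+b_E(Wu,Wv)=\langle Bu,v+Wv\rangle$.
\item For $y\in D$, let $R_y\in\mathcal X$ solve $BR_y=-BG_y$. This is the stationary counterpart of the reflected solution in \cite{NW}. Note that $WR_y=G_y$ in $E$.
\end{itemize}

\begin{lemma}\label{lem:fact}
We have $C^{-1}a_D(u)\le m(u)\le Ca_D(u)$ on $\mathcal X$. Moreover $U_\varphi=u_\varphi+Wu_\varphi$, and
\[
(M\varphi,\psi)=m(u_\varphi,u_\psi),\qquad m(u,R_y)=u(y)\quad(u\in\mathcal X,\ y\in D).
\]
\end{lemma}
{\bf Proof.} The lower bound follows from \eqref{eq:trace}. Extend $Wu$ to a function $w$ on $\Omega$ by Stein's extension operator, which is bounded on both $L^2$ and $H^1$. Then $b_E(Wu)=b_D(u,w)\le Ca_D(u)^{1/2}a_E(Wu)^{1/2}$, which gives the upper bound. The formula for $U_\varphi$ follows from $b_E+b_D=a_\Omega$. Hence
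\[
(M\varphi,\psi)=b_E(Wu_\varphi,U_\psi)=\langle Bu_\varphi,u_\psi+Wu_\psi\rangle=m(u_\varphi,u_\psi).
\]
Finally, Green's formula gives
\[
m(u,R_y)=\langle BR_y,u\rangle+\langle Bu,G_y\rangle=\langle\partial_\nu u,G_y\rangle-\langle\partial_\nu G_y,u\rangle=u(y).\tag*{$\Box$}
\]

In particular, $M$ is self-adjoint and nonnegative. Put $\psi^y=(M+\alpha)^{-1}(G_y|_\Sigma)$ and $J_k(y)=(\psi^y,G_y)$. Then
\begin{equation}\label{eq:J}
J_k(y)=u_{\psi^y}(y)=m(u_{\psi^y})+\alpha\|\psi^y\|^2 .
\end{equation}

\begin{lemma}\label{lem:J}
For large $k$, equation \eqref{eq:ind} is uniquely solvable, and $I_k(y)=(1+O(k\alpha))J_k(y)$ uniformly in $y\in\Omega$. For $y\in D$,
\begin{equation}\label{eq:min}
R_y(y)-J_k(y)=\min_{\varphi\in L^2(\Sigma)}\big\{m(u_\varphi-R_y)+\alpha\|\varphi\|^2\big\},
\end{equation}
and the minimum is attained at $\psi^y$.
\end{lemma}
{\bf Proof.} Let $P=(M+\alpha)^{-1/2}$ and $\mathcal E=P(F_k-M)P$. By Lemma \ref{lem:avg}, $\|\mathcal E\|\le Ck\alpha$. Hence $(F_k+\alpha)^{-1}=P(1+\mathcal E)^{-1}P$ exists. The comparison follows, since $I_k(y)=((1+\mathcal E)^{-1}PG_y,PG_y)$ and $J_k(y)=\|PG_y\|^2$. By Lemma \ref{lem:fact}, the functional in \eqref{eq:min} equals $((M+\alpha)\varphi,\varphi)-2(\varphi,G_y)+R_y(y)$. This proves the last assertion. \hfill$\Box$

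\begin{theorem}\label{th:main}
As $k\to\infty$, the function $(2k)^{-1}\log I_k(y)$ converges to $-\dist(y,\partial D)$ uniformly on $\overline D$, and to $+\infty$ locally uniformly on $\Omega\setminus\overline D$.
\end{theorem}
{\bf Proof.} By Lemma \ref{lem:J} it suffices to consider $J=J_k(y)$. Write $\psi=\psi^y$, $u=u_\psi$ and $d(x)=\dist(x,\partial D)$. From \eqref{eq:J},
\begin{equation}\label{eq:apriori}
u(y)=J,\qquad \|u\|_{L^2(D)}+\|Wu\|_{L^2(E)}+\sqrt\alpha\,\|\psi\|\le C\sqrt J .
\end{equation}

\emph{Upper bound on $\overline D$.} For $x\in D$, the mean value formula reads
\begin{equation}\label{eq:mv}
u(x)\int_{B(0,d(x))}e^{k\xi_1}d\xi=\int_{B(x,d(x))}u .
\end{equation}
If $d(y)\ge1/k$, the integral on the left, with $x=y$, is at least $ck^{-n}e^{kd(y)}$. So $J\le Ck^{2n}e^{-2kd(y)}$.

Suppose that $d(y)<1/k$. By the cone property there is a unit vector $e$ such that $y+te\in D$ and $d(y+te)\ge ct$ for $0<t\le t_1$, with $c,t_1$ independent of $y$. Let $f(t)=u(y+te)$. By \eqref{eq:mv}, $|f(t)|\le Ct^{-n/2}\sqrt J$. The lift of $u$ is harmonic and $O(\|\psi\|)$ in a fixed neighborhood of $\overline D\times\{0\}$. After decreasing $t_1$, the Taylor polynomial $p_N$ of $f$ of degree $N$ therefore satisfies $|f-p_N|\le C2^{-N}\|\psi\|$ on $[0,t_1]$.

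Markov's inequality states that $\max|p_N'|\le2N^2t_1^{-1}\max|p_N|$ on $[0,t_1]$. So the maximum of $|p_N|$ on $[0,t_1]$ is at most twice its maximum on $[t_1/(4N^2),t_1]$. Consequently
\[
J=f(0)\le C\big(N^n+2^{-N}\alpha^{-1/2}\big)\sqrt J .
\]
Take $N=\lceil k^2\rceil$. In both cases we obtain $J\le Ck^{4n}e^{-2kd(y)}$.

\emph{A consequence of unique continuation.} The function $v=G_y-Wu$ solves $\Delta v=k^2v$ in $E\setminus\{y\}$. It has zero Neumann data on $\partial\Omega$, and $v|_\Sigma=\alpha\psi$. Let $K\subset E'\subset E$ be as in Lemma \ref{lem:uc}, and let $y$ range over a compact subset of $\Omega\setminus\overline{E'}$. Then \eqref{eq:green} and \eqref{eq:apriori} give
\begin{equation}\label{eq:small}
\sup_K|v|\le C\alpha^{\kappa/2}(1+\sqrt J).
\end{equation}

\emph{Lower bound on $\overline D$.} Let $0<\eta<\dist(D,\partial\Omega)$. Choose a finite set $K\subset E$ such that every point of $\partial D$ is within $\eta$ of $K$. Since $E$ is connected, we can choose $E'\supset K$ with closure disjoint from $\overline D$. For $y\in\overline D$, take $x\in K$ with $|x-y|\le d(y)+\eta$. Since $\dist(y,\partial\Omega)\ge d(y)+\dist(D,\partial\Omega)$, the error in \eqref{eq:green} is negligible, and
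\[
ck^{-1}e^{-k(d(y)+\eta)}\le G_y(x)\le|Wu(x)|+|v(x)|\le C\sqrt J+C\alpha^{\kappa/2}.
\]
The last term decays faster than any exponential in $k$. Hence $(2k)^{-1}\log J\ge-d(y)-\eta-o(1)$, uniformly on $\overline D$.

\emph{Lower bound on $E$.} Let $\overline B(y_0,4r)\subset E$ and $|y-y_0|\le r$. Take $E'=E\setminus\overline B(y_0,2r)$ and $K=\{3r\le|x-y_0|\le4r\}$. Let $\chi\in C_c^\infty(B(y_0,4r))$ equal $1$ on $B(y_0,3r)$. Since $(k^2-\Delta)v$ is the Dirac mass at $y$, \eqref{eq:small} gives
\[
1=\int_Kv\,(k^2-\Delta)\big(\chi e^{k(x_1-y_1)}\big)\,dx\le Ce^{Ck}\alpha^{\kappa/2}(1+\sqrt J).
\]
Thus $J\ge\exp(ck^{3/2})$ for large $k$. \hfill$\Box$

\section{The asymptotic behavior of the indicator near the boundary}\label{sec:asy}

We now let the sampling point approach $\partial D$ at the rate $1/k$. Write $\partial D$ locally as the graph of a Lipschitz function $f$. Call $z=(z',f(z'))$ \emph{regular} if $f$ is differentiable at $z'$, and $z'$ is a Lebesgue point of $\nabla f$ and of $\lambda(\cdot,f(\cdot))$. Almost every point of $\partial D$ is regular. Fix a regular point $z$ and put
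\[
y=z-\nu(z)/k,\qquad y^*=z+\nu(z)/k,\qquad Q=G_y+G_{y^*}.
\]
For $X=(X',X_n)\in\R^n$, let $q(X)=\Phi(|X+e_n|)+\Phi(|X-e_n|)$. Define the positive constants
\[
A_n=\int_{X_n=0}q^2\,dX',\qquad B_n=\frac12\int_{X_n=0}|X'|^2\big(q^2+|\nabla'q|^2\big)\,dX' .
\]
As $k\to\infty$,
\begin{equation}\label{eq:blow}
\int_{\partial D}Q^2=O(k^{n-3}),\qquad
\int_{\partial D}\lambda Q^2=(A_n\lambda(z)+o(1))k^{n-3},\qquad
\int_{\partial D}|\partial_\nu Q|^2=o(k^{n-1}).
\end{equation}
To see this, use \eqref{eq:green} and substitute $x'=z'+X'/k$; the part of $\partial D$ outside the chart contributes an exponentially small amount. The dilated graph converges locally uniformly to the tangent plane. The dilated $\nabla f$ and $\lambda$ converge locally in measure to their values at $z$. The normalized integrands are $O(e^{-|X'|})$, and $\partial_nq=0$ on $X_n=0$. So \eqref{eq:blow} follows by dominated convergence.

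We shall use a standard duality. Let $\mathcal A$ be a bounded operator between Hilbert spaces, let $v$ be a vector in the target space, and let $N,\varepsilon\ge0$. Then
\begin{equation}\label{eq:dual}
\exists g:\ \|g\|\le N,\ \|\mathcal Ag-v\|\le\varepsilon
\quad\Longleftrightarrow\quad
\forall f:\ |(v,f)|\le N\|\mathcal A^*f\|+\varepsilon\|f\| .
\end{equation}
Indeed, the last expression is the support function of the closed convex set $\{\mathcal Ag+e:\|g\|\le N,\ \|e\|\le\varepsilon\}$.

\begin{lemma}\label{lem:runge}
There is $\varphi\in L^2(\Sigma)$ with $a_D(u_\varphi-G_{y^*})\le k^{-2}$ and $\|\varphi\|\le\exp(Ck^{5/4}\log k)$.
\end{lemma}
{\bf Proof.} Let $f\in H^1(D)$ with $a_D(f)=1$. Define $v\in H^1(\Omega)$ by $a_\Omega(v,\cdot)=a_D(f,\cdot)$. Then $a_\Omega(v)\le1$, $a_D(f,u_\varphi)=(\varphi,v)$ and $a_D(f,G_{y^*})=v(y^*)$. Put $\delta=\|v\|_{L^2(\Sigma)}$. By \eqref{eq:dual}, we must show that
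\begin{equation}\label{eq:goal}
|v(y^*)|\le k^{-1}+\exp(Ck^{5/4}\log k)\,\delta .
\end{equation}

The lift $V$ of $v$ is harmonic in $E\times(-1,1)$ and has $L^2$ norm at most $1$ there. Let $\mathcal B(h,r)\subset\R^{n+1}$ be the ball with center $(z+h\nu(z),0)$ and radius $rh$. Put $\mu(h)=\|V\|_{L^2(\mathcal B(h,1/2))}$ and $\beta=4^{-4}$. Since $\partial D$ has a tangent plane at $z$, there is $h_0\in(0,1)$ such that $\mathcal B(h,1-\beta/4)\subset E\times(-1,1)$ for $h\le h_0$. Also $\mathcal B(\beta h,1/2)\subset\mathcal B(h,1-\beta/2)$.

The logarithm of the $L^2$ norm of a harmonic function on a ball is convex in the logarithm of the radius. Hence
\[
\mu(\beta h)\le\mu(h)^\theta,\qquad
\theta=\frac{\log\big((1-\beta/4)/(1-\beta/2)\big)}{\log(2-\beta/2)}\ge\frac\beta4=\beta^{5/4}.
\]
Write $1/k=\beta^jh$ with $\beta h_0<h\le h_0$. Lemma \ref{lem:uc} gives $\mu(h)\le\min(1,C\delta^\kappa)$, and $\theta^j\ge k^{-5/4}$. By the mean value property,
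\[
|v(y^*)|\le Ck^{(n+1)/2}\mu(1/k)\le Ck^{(n+1)/2}\delta^{\kappa k^{-5/4}}.
\]
Now \eqref{eq:goal} follows from the inequality $A\delta^t\le k^{-1}+(kA)^{1/t}\delta$, valid for $A>0$ and $0<t\le1$. \hfill$\Box$

\begin{lemma}\label{lem:energy}
Let $\epsilon_k=k^{-1}\|\partial_\nu Q\|^2_{L^2(\partial D)}+k^{n-4}$. Then
\begin{gather}
\|U_{\psi^y}-Q\|_{L^2(\partial D)}^2\le C\epsilon_k/k,\label{eq:UQ}\\
J_k(y)=G_{y^*}(y)+\int_{\partial D}\big(\lambda Q^2-Q\,\partial_\nu Q\big)+O(\epsilon_k).\label{eq:JQ}
\end{gather}
\end{lemma}
{\bf Proof.} The function $r=R_y-G_{y^*}$ lies in $\mathcal X$ and satisfies $Br=-BQ$. So $b_D(r)=-\int_{\partial D}r\,BQ$. By \eqref{eq:trace} and \eqref{eq:blow},
\[
a_D(r)\le Ck^{-1}\|BQ\|^2_{L^2(\partial D)}\le C\epsilon_k .
\]
The density in Lemma \ref{lem:runge} satisfies $\alpha\|\varphi\|^2\le k^{-2}\le\epsilon_k$ for large $k$. Inserting it in \eqref{eq:min} gives
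\[
m(u_{\psi^y}-R_y)\le R_y(y)-J_k(y)\le C\epsilon_k .
\]
On $\partial D$ we have $U_{\psi^y}-Q=(u_{\psi^y}-R_y)+W(u_{\psi^y}-R_y)+r$, so \eqref{eq:UQ} follows from \eqref{eq:trace}. Finally, Lemma \ref{lem:fact} gives
\[
R_y(y)-G_{y^*}(y)=m(r,R_y)=\langle Br,Q+r\rangle=-\int_{\partial D}Q\,BQ+b_D(r),
\]
which proves \eqref{eq:JQ}. \hfill$\Box$

\medskip
Let $I_k^0$ be the indicator for the same cavity with $\lambda=0$. It can be computed once $D$ has been found from Theorem \ref{th:main}.

\begin{theorem}\label{th:robin}
At every regular point $z\in\partial D$, with $y=z-\nu(z)/k$,
\begin{equation}\label{eq:lambda}
\lambda(z)=\frac1{A_n}\lim_{k\to\infty}k^{3-n}\big(I_k(y)-I_k^0(y)\big).
\end{equation}
If in addition $\partial D$ is $C^2$ near $z$, then
\begin{equation}\label{eq:two}
I_k(y)=\Phi(2)k^{n-2}+\big(A_n\lambda(z)+B_nH(z)\big)k^{n-3}+o(k^{n-3}).
\end{equation}
Here $H$ is the mean of the principal curvatures of $\partial D$, taken positive for a ball.
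\end{theorem}
{\bf Proof.} Since $J_k(y)$ is polynomially bounded in $k$, Lemma \ref{lem:J} allows us to replace $I_k$ by $J_k$. Write $\psi=\psi^y$, and mark the objects for $\lambda=0$ by a superscript $0$. By the resolvent identity,
\[
J_k(y)-J_k^0(y)=((M^0-M)\psi,\psi^0)
=b_E(U_\psi,U^0_{\psi^0})-a_E(U_\psi,U^0_{\psi^0})
=\int_{\partial D}\lambda\,U_\psi U^0_{\psi^0}.
\]
By \eqref{eq:blow} and \eqref{eq:UQ}, both $U_\psi$ and $U^0_{\psi^0}$ differ from $Q$ by $o(k^{(n-3)/2})$ in $L^2(\partial D)$. So \eqref{eq:lambda} follows from \eqref{eq:blow}.

For \eqref{eq:two}, choose coordinates with $z=0$ in which $D$ is locally $\{x_n<f(x')\}$, where $f=-\frac12\sum_j\kappa_jx_j^2+o(|x'|^2)$. Put $f_k(X')=kf(X'/k)$. Then $k|f_k|\le C|X'|^2$ and $k|\nabla f_k|\le C|X'|$. Since $q$ is even in $X_n$,
\[
k\big(\partial_nq-\nabla f_k\cdot\nabla'q\big)(X',f_k(X'))\longrightarrow
\sum_j\kappa_j\Big(X_j\partial_jq-\frac12X_j^2\partial_n^2q\Big)(X',0),
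\]
and the left side is $O(e^{-|X'|/2})$ uniformly in $k$. It follows that $\epsilon_k=O(k^{n-4})$ and
\[
k^{3-n}\int_{\partial D}Q\,\partial_\nu Q\longrightarrow
\sum_j\kappa_j\int_{X_n=0}q\Big(X_j\partial_jq-\frac12X_j^2\partial_n^2q\Big)dX' .
\]
On $X_n=0$ we have $\partial_n^2q=q-\Delta'q$. Integration by parts gives
\[
\int qX_j\partial_jq=-\frac12\int q^2,\qquad
\int X_j^2q\,\partial_n^2q=\int X_j^2\big(q^2+|\nabla'q|^2\big)-\int q^2 .
\]
By rotational symmetry, the limit above equals $-B_nH(z)$. Inserting this, \eqref{eq:green} and \eqref{eq:blow} in \eqref{eq:JQ} proves \eqref{eq:two}. \hfill$\Box$

\begin{remark}
{\rm Theorems \ref{th:main} and \ref{th:robin} include noisy data. If $F$ is known up to an error $\delta$ in operator norm, take $k=(\frac12\log\frac1\delta)^{2/3}$. All the limits then hold as $\delta\to0$.}
\end{remark}

\section{A counterexample to the classical linear sampling method}\label{sec:ce}

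In this section $\Omega$ is the unit ball, $\Sigma=\partial\Omega$ and $\lambda=0$. Fluxes and measurements are normed in $L^2((\partial\Omega)_T)$. Fix $s\in(0,T)$ and put $t_0=T-s$. The classical indicator is
\[
N_\varepsilon(y)=\inf\big\{\|g\|:\ \|Fg-\Gamma^0_{(y,s)}\|\le\varepsilon\big\}.
\]
It is the norm of the Tikhonov solution of \eqref{eq:gap}, with the parameter chosen by Morozov's discrepancy principle. The method assigns to $D$ the points where $N_\varepsilon$ is comparatively small.

Let $\mathcal R$ be the time reversal $t\mapsto T-t$. The symmetry of the heat kernels gives $F^*=\mathcal RF\mathcal R$ and $(\Gamma^0_{(y,s)},\mathcal Rg)=u^g(y,t_0)$. By \eqref{eq:dual},
\begin{equation}\label{eq:N}
N_\varepsilon(y)\le N\quad\Longleftrightarrow\quad
|u^g(y,t_0)|\le N\|Fg\|+\varepsilon\|g\|\ \text{ for all }g .
\end{equation}
We may allow complex $g$ here, by multiplying by a phase and taking real parts.

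The cavity will have two components. The first has a flat face that is slightly tilted with respect to $\partial\Omega$, and we show that $N_\varepsilon$ is large just behind this face. The second is the ball $D_2=B(0,1/2)$, and we show that $N_\varepsilon$ is smaller just outside it.

\begin{lemma}\label{lem:bad}
There is $\sigma>0$, depending only on $n$, with the following property. For every $z\in\partial\Omega$ and $r\in(0,1/4)$, there are a smooth convex domain $D_1\Subset\Omega\cap B(z,r)$ and a nonempty open set $V_1\subset D_1$ such that, for $D=D_1$ and for $D=D_1\cup D_2$,
\[
N_\varepsilon(y)\ge c\,\varepsilon^{-1-2\sigma}\qquad\text{for }y\in V_1\text{ and small }\varepsilon .
\]
The sets $D_1$ and $V_1$ do not depend on $s$ or $T$.
\end{lemma}
{\bf Proof.} \emph{A Gaussian solution.} Dot products below are bilinear. Let $\zeta=4ie_1+(5+3i)e_n$, and let $A$ be the complex symmetric matrix with
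\[
x\cdot Ax=|x|^2-5x_1x_n-\tfrac{25i}8x_1^2+\tfrac{5i}3x_n^2\qquad(x\in\R^n).
\]
Then $\zeta\cdot\zeta=30i$, $A\zeta=-\frac{7i}2e_1+\frac{4i}3e_n$ and $\re(\zeta\cdot A\zeta)=10$. For $\tau\ge1$ put $\xi=\tau(t-t_0)$ and
\[
\Psi(x,\xi)=\zeta\cdot x+(\zeta\cdot\zeta)\xi-(x+2\xi\zeta)\cdot A(1+4\xi A)^{-1}(x+2\xi\zeta).
\]
For small $|\xi|$, the function $v_\tau=\det(1+4\xi A)^{-1/2}e^{\tau\Psi}$ solves the heat equation in $(x,t)$, being a Galilean transform of a Gaussian solution. Taylor's formula gives
\[
\re\Psi=5x_n(1+x_1)-|x|^2-40\xi^2+O(|x|^3+|\xi|^3).
\]
Fix $r_0\in(0,1/2)$ so small that $v_\tau$ is defined, and
\begin{equation}\label{eq:phase}
\re\Psi\le5x_n(1+x_1)-\tfrac12(|x|^2+\xi^2),\qquad\text{for }|x|^2+\xi^2\le r_0^2 .
\end{equation}
Put $h=r_0^2/88$ and $\sigma=h/200$.

\emph{The geometry.} Choose a smooth convex domain $D_1$ with
\[
B(0,r_0)\cap\{x_n<0\}\subset D_1\subset B(0,2r_0)\cap\{x_n<0\}.
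\]
After a rigid motion and a parabolic dilation, we may take $\Omega$ to be the ball of radius $L$ that lies below the plane $\Pi=\{x_n=h(1-x_1)\}$ and touches it at $z=he_n$. This changes the norms by constant factors. For large $L$, the set $D_1$ lies where required, and $B(0,2r_0)$ is far from $D_2$.

On $\Pi$ we have $5x_n(1+x_1)=5h(1-x_1^2)$ and $|x|^2\ge h^2/(1+h^2)$. Moreover $5h\le1/4$, and $\partial\Omega$ converges locally to $\Pi$ as $L\to\infty$. By \eqref{eq:phase}, we can therefore fix $L$ so large that
\begin{equation}\label{eq:gain}
\re\Psi(x',\pm x_n,\xi)\le\pm5h-h^2/5\qquad\text{for }x\in\partial\Omega,\ |x|^2+\xi^2\le r_0^2 .
\end{equation}

\emph{The flux.} Let $\chi(x,\xi)$ be a smooth cutoff supported in $|x|^2+\xi^2<r_0^2$ and equal to $1$ for $|x|^2+\xi^2\le r_0^2/4$. Put
\[
v=\chi v_\tau,\qquad v^*(x,t)=v(x',-x_n,t),\qquad g=\partial_\nu v|_{(\partial\Omega)_T}.
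\]
For large $\tau$ these functions vanish near $t=0$. By reflection, $\partial_\nu(v+v^*)=0$ on $\partial D$.

On the part of $\operatorname{supp}\nabla_{x,\xi}\chi$ with $x\in\Omega$, \eqref{eq:phase} gives $\re\Psi\le5h-r_0^2/8=-6h$. Hence $(\partial_t-\Delta)v=O(\tau e^{-6h\tau})$ in $\Omega_T$. The same holds for $v^*$ in $E_T$, because $x_n>0$ on $E\cap B(0,r_0)$. The maximum principle gives $|u^g-v|\le C\tau e^{-6h\tau}$.

The function $U^g-v-v^*$ has a source term of size $O(\tau e^{-6h\tau})$. Its Neumann data are zero on $\partial D$ and $-\partial_\nu v^*$ on $\partial\Omega$. Write $Fg=v^*+(U^g-v-v^*)-(u^g-v)$. The energy estimate and \eqref{eq:gain} now yield
\[
\|g\|\le C\tau e^{(5h-h^2/5)\tau},\qquad \|Fg\|\le C\tau e^{(-5h-h^2/5)\tau}.
\]

Let $V_1$ be the set of $y\in D_1$ with $|y|<r_0/2$ and $\re\Psi(y,0)>-h^2/10$. It is open, and it is nonempty because $\Psi(0,0)=0$. For $y\in V_1$ and large $\tau$ we have $|u^g(y,t_0)|\ge\frac12e^{-h^2\tau/10}$. Choose $\tau$ by $e^{-5h\tau}=\varepsilon$. Then \eqref{eq:N} gives
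\[
\varepsilon N_\varepsilon(y)+1\ge c\tau^{-1}e^{h^2\tau/10}=c\tau^{-1}\varepsilon^{-4\sigma}.
\]
Since $\tau=O(\log(1/\varepsilon))$, the lemma follows. \hfill$\Box$

\medskip
For the upper bound near $D_2$, we must show that a small component $D_1$ has little effect on H\"older exponents. Consider all $g$ and $\delta\in(0,1]$ with
\begin{equation}\label{eq:gd}
\|g\|\le1,\qquad\|Fg\|\le\delta .
\end{equation}
Let $w=U^g-u^g$, extended by zero to $t<0$. Since $\partial_\nu w=0$ on $\partial\Omega$, each derivative of $w$ is bounded near $\partial\Omega\times[0,T]$, uniformly in $g$. By interpolation, each derivative of the trace $Fg$ is $O(\delta^\theta)$ for every $\theta<1$. Set $w(x,t)=w(x/|x|,t)$ for $|x|>1$. The extended function is $C^1$ across $\partial\Omega$, and
\begin{equation}\label{eq:ext}
|(\partial_t-\Delta)w|\le C_\theta\delta^\theta\quad\text{in }(\R^n\setminus\overline D)_T,\qquad\text{for every }\theta<1 .
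\end{equation}

For $x\notin\overline D$, let $\omega(x)$ be the supremum of all $\theta<1$ for which $x$ has a neighborhood $V$ with
\[
\|w\|_{L^2(V_{T'})}\le C_{T'}\delta^\theta\qquad\text{for every }T'<T,
\]
uniformly under \eqref{eq:gd}. Then $\omega\ge0$, and $\omega=1$ outside $\overline\Omega$. If $\omega>\theta$ on a compact set, the same bound holds on a neighborhood of that set. By \eqref{eq:ext} and Caccioppoli's inequality, it also holds for $\nabla w$ on a smaller neighborhood.

\begin{lemma}\label{lem:three}
Let $0<r_1<r_2$, $\overline B(x_0,r_2)\cap\overline D=\emptyset$ and $0\le\omega_2<\omega_1\le1$. Suppose that $\omega\ge\omega_j$ on $\partial B(x_0,r_j)$ for $j=1,2$. Then, for $r=|x-x_0|\in(r_1,r_2)$,
\[
\omega(x)\ge\omega_2+(\omega_1-\omega_2)\frac{r^{-1}-r_2^{-1}}{r_1^{-1}-r_2^{-1}} .
\]
\end{lemma}
{\bf Proof.} This is the usual Carleman argument, with attention to the exponent. Let $\phi=1/r$. Then $e^{\tau\phi}(\partial_t-\Delta)e^{-\tau\phi}=P_1+P_2$, where
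\[
P_1=-\Delta-\tau^2r^{-4},\qquad P_2=\partial_t+2\tau\nabla\phi\cdot\nabla+\tau\Delta\phi .
\]
Let $v$ have compact support, with $x$ confined to a fixed spherical shell about $x_0$. The Hessian of $\phi$ satisfies $\phi''\ge-r^{-3}$ and $\phi''(\nabla\phi,\nabla\phi)=2r^{-7}$. With space-time $L^2$ norms, integration by parts gives
\begin{align*}
2(P_1v,P_2v)&\ge-4\tau\int r^{-3}|\nabla v|^2+8\tau^3\int r^{-7}v^2-C\tau\|v\|^2,\\
\int r^{-3}|\nabla v|^2&\le(P_1v,r^{-3}v)+\tau^2\int r^{-7}v^2+C\|v\|^2 .
\end{align*}
Hence $\|(P_1+P_2)v\|^2\ge(c\tau^3-C\tau^2)\|v\|^2$. Replacing $\phi$ by $\phi-\beta(t)$, with $\beta'$ bounded, adds only the term $\tau\beta'v$. So for large $\tau$,
\[
\|e^{\tau(\phi-\beta)}v\|\le\|e^{\tau(\phi-\beta)}(\partial_t-\Delta)v\| .
\]

Let $T'<T''<T$. Take $\beta\ge0$ with $\beta=0$ for $t\le T'$ and $\beta=N$ for $t\ge T''$. Apply the estimate to $v=\chi(x)\chi_0(t)w$. Here $\chi$ equals $1$ for $r_1\le r\le r_2$ and is supported in a slightly larger shell, while $\chi_0$ equals $1$ for $t\le T''$ and vanishes near $T$. Choose $\tau$ by $e^{-\tau(1/r_1-1/r_2)}=\delta^{\omega_1-\omega_2}$. We may assume that $\delta$ is small, so that $\tau$ is large. Given $\epsilon>0$, if the support of $\chi$ and the neighborhood $V$ of $x$ are small enough, then
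\[
e^{\tau/r}\|w\|_{L^2(V_{T'})}\le C\delta^{-\epsilon}\big(e^{\tau/r_1}\delta^{\omega_1}+e^{\tau/r_2}\delta^{\omega_2}+e^{\tau(1/r_1-N)}\big).
\]
The source term \eqref{eq:ext} is included in the first term on the right. The first two terms are equal, and the third is smaller if $N$ is large. This proves the lemma. \hfill$\Box$

\medskip
The next lemma treats the ball $D_2$ in free space. We write $S(r)=\partial B(0,r)$.

\begin{lemma}\label{lem:ball}
For each $\theta\in(0,1/2)$ there is $\eta_0\in(0,1/8)$ such that the following holds for $0<\eta\le\eta_0$ and $0<t_0<T'$. Let $v_1$ and $v_2$ be finite energy solutions of the heat equation for $0<t<T'$, with zero initial values, in $\{|x|<1-\eta\}$ and $\{|x|>1/2\}$ respectively. Suppose that $\partial_\nu(v_1+v_2)=0$ on $S(1/2)$, and
\[
\|v_1\|_{L^2(S(1-\eta)_{T'})}\le1,\qquad\|v_2\|_{L^2(S(1)_{T'})}\le\delta .
\]
Then $|v_1(y,t_0)|\le C\delta^\theta$ for $1/2\le|y|\le1/2+\eta$, with $C$ independent of $v_1$, $v_2$ and $\delta$.
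\end{lemma}
{\bf Proof.} Put $a=1/2$ and $b=1-\eta$. Fix a normalized spherical harmonic of degree $j$, and let $\ell=j+n/2-1$. For a Laplace variable $p$ with $\re p\ge1$, the regular and the decaying radial solutions are
\[
Y_+(r)=r^{1-n/2}I_\ell(r\sqrt p),\qquad Y_-(r)=r^{1-n/2}K_\ell(r\sqrt p),
\]
where $I_\ell$ and $K_\ell$ now denote modified Bessel functions. Let $Z(r)=\re\sqrt{p+\ell^2/r^2}$. On $[a,1]$ we have $Z\asymp|p|^{1/2}+\ell$, with absolute constants. Uniformly in $j$, $p$ and $r,r'\in[a,1]$,
\begin{equation}\label{eq:bessel}
\left|\frac{Y_\pm(r')}{Y_\pm(r)}\right|\asymp\exp\Big(\pm\int_r^{r'}Z\Big),\qquad
\left|\frac{Y_\pm'(r)}{Y_\pm(r)}\right|\asymp|p|^{1/2}+\ell .
\end{equation}
For large $\ell$, this is the leading term of the uniform expansions of $I_\ell(\ell z)$, $K_\ell(\ell z)$ and their derivatives in $|\arg z|\le\pi/4$ \cite[\S10.41]{DLMF}. For the finitely many other $\ell$ and large $|p|$, it follows from the expansions for large argument \cite[\S10.40]{DLMF}. The remaining range is compact, and there $Y_\pm$ and $Y_\pm'$ do not vanish. Indeed, a zero would make $-p$ a Dirichlet or Neumann eigenvalue of $-\Delta$ in a ball or its exterior.

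Let $h(t)$ be the coefficient of the chosen harmonic in $v_1|_{S(b)}$, extended by zero outside $(0,T')$. Denote Laplace transforms by a hat. For $t<T'$, the corresponding coefficient of $v_2|_{S(1)}$ is the function $f$ given by
\[
\hat f=\mu\hat h,\qquad
\mu(p)=-\frac{Y_+'(a)Y_-(1)}{Y_+(b)Y_-'(a)},\qquad
|\mu|\asymp\exp\Big(-\int_a^bZ-\int_a^1Z\Big).
\]
We know that $f$ is small only for $t<T'$, so we need a cutoff in time.

Replacing $p$ by $p'$ changes $Z$ by at most $|p-p'|^{1/2}$. Therefore $|\mu(p')/\mu(p)|\le C\exp(|p-p'|^{1/2})$. Fix $t_1\in(t_0,T')$. Choose a Gevrey cutoff $\chi\in C_c^\infty(-1,T')$ with $\chi=1$ on $[0,t_1]$ and $|\hat\chi(i\xi)|\le C\exp(-|\xi|^{2/3})$ for real $\xi$. Then
\[
|\mu(p)^{-1}\widehat{\chi f}(p)|\le C\int_\R\exp\big(|\xi|^{1/2}-|\xi|^{2/3}\big)\,|\hat h(p-i\xi)|\,d\xi .
\]
By Young's inequality and the Paley--Wiener theorem, $\mu^{-1}\widehat{\chi f}=\hat h_1$ for a function $h_1$ on $(0,\infty)$. In $L^2$ of the line $\re p=1$ we have, uniformly in $j$,
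\begin{equation}\label{eq:h1}
\|\hat h_1\|\le C,\qquad\|\mu\hat h_1\|\le C\delta .
\end{equation}

The multiplier $\mu$ is the Laplace transform of a continuous kernel on $[0,\infty)$. The support of this kernel contains $0$, since $|\mu(p)|\ge c_je^{-C\sqrt p}$ for real $p\ge1$. Its convolution with $h_1-h$ is $(\chi-1)f$, which vanishes on $(0,t_1)$. By Titchmarsh's convolution theorem, $h_1=h$ on $(0,t_1)$. By causality, the coefficient of $v_1(\cdot,t_0)$ on $S(r)$ therefore equals
\begin{equation}\label{eq:coef}
\frac1{2\pi i}\int_{\re p=1}e^{pt_0}\frac{Y_+(r)}{Y_+(b)}\hat h_1(p)\,dp .
\end{equation}

Let $a\le r\le a+\eta$. If $\eta_0$ is small in terms of $\theta$, then
\[
\int_r^bZ-\theta\Big(\int_a^bZ+\int_a^1Z\Big)\ge(1-2\theta)\int_a^1Z-\int_a^rZ-\int_b^1Z\ge c(|p|^{1/2}+\ell).
\]
Thus $|Y_+(r)/Y_+(b)|\le C|\mu|^\theta\exp(-c|p|^{1/2}-c\ell)$. By \eqref{eq:h1} and H\"older's inequality, \eqref{eq:coef} is $O(e^{-c\ell}\delta^\theta)$. The number and the supremum norms of the spherical harmonics of degree $j$ grow polynomially, so we can sum over them. \hfill$\Box$

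\begin{theorem}\label{th:counter}
Let $n\ge2$, let $\Omega$ be the unit ball, and let $\Sigma=\partial\Omega$ and $\lambda=0$. There are a smooth cavity $D\Subset\Omega$ with $\Omega\setminus\overline D$ connected, nonempty open sets $V_1\subset D$ and $V_2\subset\Omega\setminus\overline D$, and $\sigma>0$, such that the following holds for all $0<s<T$.
\begin{itemize}
\item[\rm(a)] There are $c,C>0$ such that, for all small $\varepsilon>0$,
\[
N_\varepsilon\ge c\,\varepsilon^{-1-2\sigma}\ \text{ on }V_1,\qquad
N_\varepsilon\le C\varepsilon^{-1-\sigma}\ \text{ on }V_2 .
\]
\item[\rm(b)] For every $\gamma>0$, the set $\{y\in\Omega:\Gamma^0_{(y,s)}\in\Ran(FF^*)^{\gamma/2}\}$ is disjoint from $V_1$ or contains $V_2$.
\end{itemize}
\end{theorem}
{\bf Proof.} Take $\sigma$ from Lemma \ref{lem:bad} and put $\theta_*=1/(2+\sigma)$. Choose $\theta\in(\theta_*,1/2)$, and then $\eta\le\eta_0$ as in Lemma \ref{lem:ball} with $\theta(1-\eta)\ge\theta_*$. Let $\kappa=3^{-26}$ and choose an integer $j$ with $(1-\kappa)^j<\eta$. Fix $z\in\partial\Omega$, and take $D_1\Subset B(z,4^{-j}\eta)$ and $V_1$ from Lemma \ref{lem:bad}. Set
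\[
D=D_1\cup D_2,\qquad V_2=\{1/2<|y|<1/2+\eta\}.
\]
The lower bound in (a) holds by Lemma \ref{lem:bad}. For the upper bound, assume \eqref{eq:gd}.

\emph{Propagating smallness around $D_1$.} First, $\omega=1$ on $\partial\Omega$. To see this at $x\in\partial\Omega$, apply Lemma \ref{lem:three} with $x_0=(1+r)x$ and $r_2=2r$ for a small $r$, and let $r_1\uparrow r$.

Next, suppose that the shell $\rho/2\le|x-z|\le2\rho$ is disjoint from $\overline D$, and that $\omega\ge\omega_2$ on it, where $0\le\omega_2<1$. Let $|x_0-z|=\rho$. If $\omega\ge\omega_1>\omega_2$ on $\overline B(x_0,\rho/8)$, then Lemma \ref{lem:three}, with $r_1=\rho/8$ and $r_2=\rho/2$, gives
\[
\omega\ge\omega_2+(\omega_1-\omega_2)/3\quad\text{on }\overline B(x_0,\rho/4).
\]
We start at $x_0=(1+\rho)z$ with $\omega_1=1$. Any point of $\partial B(z,\rho)$ is reached in at most $26$ steps of length at most $\rho/8$ along this sphere. Hence $1-\omega\le(1-\kappa)(1-\omega_2)$ on $\partial B(z,\rho)$.

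By induction on $i\le j$, we get $1-\omega\le(1-\kappa)^i$ on the shell $2^i4^{-j}\eta\le|x-z|\le2^{-i}\eta$. In particular, $\omega>1-\eta$ on the boundary of the set
\[
\mathcal O=\Omega\setminus\overline B(z,2^{-j}\eta).
\]

\emph{Removing $D_1$.} Fix $T'\in(t_0,T)$. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $\mathcal O$ and be supported in a sufficiently small neighborhood of $\overline{\mathcal O}$. Then $\chi=0$ near $\overline{D_1}$. Define $f=(\partial_t-\Delta)(\chi w)$ for $|x|>1/2$, and $f=0$ elsewhere. This function is supported in $|x|\ge1-2^{-j}\eta$, and $\|f\|_{L^2(\R^n_{T'})}\le C\delta^{1-\eta}$.

Let $w_0$ solve $(\partial_t-\Delta)w_0=f$ in $\R^n_{T'}$ with zero initial value. Then $w_0=O(\delta^{1-\eta})$ in $L^2(0,T';H^1(\R^n))$, and also pointwise on $V_2\times\{t_0\}$. Put $v_1=u^g+w_0$ and $v_2=\chi w-w_0$. Their sum equals $U^g$ just outside $D_2$. After division by a constant, they satisfy the hypotheses of Lemma \ref{lem:ball} with $\delta^{1-\eta}$ in place of $\delta$. So $|u^g(y,t_0)|\le C\delta^{\theta_*}$ on $V_2$. By homogeneity,
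\begin{equation}\label{eq:holder}
|u^g(y,t_0)|\le C\|Fg\|^{\theta_*}\|g\|^{1-\theta_*}\le C'\varepsilon^{-1-\sigma}\|Fg\|+\varepsilon\|g\|
\end{equation}
for all $g$ and all $y\in V_2$. Together with \eqref{eq:N}, this proves (a).

\emph{The range tests.} Write $\Gamma=\Gamma^0_{(y,s)}$. Suppose that $\Gamma\in\Ran(FF^*)^{\gamma/2}$ with $0<\gamma\le1$. The moment inequality gives $|(\Gamma,f)|\le C\|F^*f\|^\gamma\|f\|^{1-\gamma}$, and hence $N_\varepsilon(y)\le C\varepsilon^{1-1/\gamma}$. For $y\in V_1$ this forces $\gamma\le1/(2+2\sigma)$. The ranges decrease as $\gamma$ increases, so the set in (b) is disjoint from $V_1$ for every $\gamma>1/(2+2\sigma)$.

For $y\in V_2$, \eqref{eq:holder} says that $|(\Gamma,f)|\le C\|F^*f\|^{\theta_*}\|f\|^{1-\theta_*}$. Hence $\Gamma\perp\ker F^*$. Moreover, the spectral component of $\Gamma$ on which $2^{-i-1}<(FF^*)^{1/2}\le2^{-i}$ has norm $O(2^{-i\theta_*})$. So $\Gamma\in\Ran(FF^*)^{\gamma/2}$ for all $\gamma<\theta_*$. Since $\theta_*>1/(2+2\sigma)$, this proves (b). \hfill$\Box$

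\begin{remark}
{\rm By (a), for small $\varepsilon$ every threshold for $N_\varepsilon$ that accepts one point of $V_1$ accepts all of $V_2$. Kirsch's exponent is $\gamma=1/2$. The proof shows that his test already fails for the single convex cavity $D=D_1$, where it rejects all of $V_1$.}
\end{remark}

\section{Concluding remarks}\label{sec:con}

Averaging the gap equation in time restores the positivity that the heat equation lacks. The resulting indicator determines a Lipschitz cavity, the distance to its boundary from inside, and a bounded Robin coefficient, from local data on any time interval. Theorem \ref{th:counter} shows that the classical method does need to be modified.

That theorem is consistent with the existence theorems of \cite{NW}, which concern specially chosen approximate solutions. It is a statement about $L^2$ norms of densities and about range tests. We have not decided whether the temperatures generated in $D$ by the Tikhonov solutions of \eqref{eq:gap} remain bounded when $y\in D$. The noise level that we allow is exponentially small in $k^{3/2}$, and we have not tested the method numerically. Finally, our proofs use that $D$ and $\lambda$ are independent of time.

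\end{document}
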